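\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\p}{\partial}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\begin{center}
{\Large On Semi-Discrete Hyperbolic Type Equations with Characteristic Algebras of Arbitrary Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Darboux integrable chains $t_x(n+1)=f(t(n),t(n+1),t_x(n))$ are considered with no bound on the dimensions of their characteristic Lie algebras. For $f$ linear in $t_x$ the complete list is found. It has six families, including a series indexed by roots of unity and an exceptional chain related to $sl_3$. For arbitrary $f$ the chains with an integral of the first order are described, and all others are brought to a normal form. The characteristic algebra $L_x$ turns out to have any dimension from three on, contrary to the hypothesis that its dimension is at most five.
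\end{abstract}

\section{Introduction}

A hyperbolic equation
$$u_{xy}=f(x,y,u,u_x,u_y)$$
is Darboux integrable when each of its two families of characteristics carries a nontrivial integral. Two kinds of Lie algebras are used to study this property. The characteristic algebras of Shabat \cite{ShY} are linear spaces over functions, and they have finite dimension exactly when the integrals exist. The algebra of Vessiot \cite{Ve}, \cite{AFV} is a Lie algebra over constants, defined once the integrals are given. The first notion was carried over to chains in \cite{HP}, \cite{HPZ}. Our tool is a semi-discrete version of the second.

We consider chains
\begin{equation}\label{chain}
t_{1x}=f(t,t_1,t_x),\qquad f_{t_x}\neq0,
\end{equation}
for an unknown $t=t(n,x)$, and especially the \emph{quasilinear} chains
\begin{equation}\label{lin}
t_{1x}=A(t,t_1)\,t_x+B(t,t_1),\qquad A\neq 0 .
\end{equation}
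Here $D$ is the shift $n\mapsto n+1$, $D_x$ is the total derivative, $t_j=D^jt$ and $t^{(i)}=D_x^it$. The variables $t_j$, $j\in\mathbb Z$, and $t^{(i)}$, $i\geq1$, are independent and are called dynamical. As is usual in the subject, functions are complex analytic and all considerations are local, near generic points and with fixed branches.

An \emph{$x$-integral} of order $m$ is a function $F(x,t,t_1,\dots,t_m)$ with $D_xF=0$ and $F_tF_{t_m}\neq0$. An \emph{$n$-integral} of order $r$ is a function $I(x,n,t,t_x,\dots,t^{(r)})$ with $DI=I$ and $I_{t^{(r)}}\neq0$. The chain is \emph{Darboux integrable} if it has integrals of both kinds. From now on $m\geq1$ and $r\geq 1$ denote their least orders.

The characteristic algebra $L_x$ is generated by $\p/\p t_x$ and $\p_x+\sum_j (D_xt_j)\,\p/\p t_j$. It has no invariants depending only on $x,t_x,t,\dots,t_{m-1}$. An element of $L_x$ which kills these variables is zero, since it also kills all $D^jF$. Therefore
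\begin{equation}\label{dimLx}
\dim L_x=m+2 .
\end{equation}

The earlier classification results restrict either the dimensions or the form of $f$. Habibullin, Pekcan and Zheltukhina \cite{HPZ} treated the case in which $\dim L_x=3$ and the second characteristic algebra $L_n$ has dimension $2$, and arrived at $t_{1x}=t_x+t_1-t$. Note that $\dim L_x=3$ already forces the form (\ref{lin}). Startsev \cite{St12} classified the chains with a first order integral along one characteristic, and those which have both a second order integral and an invertible non-point transformation. Tests for $\dim L_x=4$ and $\dim L_x=5$ were derived by Zheltukhin and Zheltukhina \cite{ZZ4}, \cite{ZZ5}, and \cite{ZZ5} records the hypothesis that a finite $\dim L_x$ never exceeds five. The closest result with no bound on the dimensions is the following solution of the case $A=1$.

\begin{thm}[\cite{HZP08}; \cite{HZP09}, Theorem 1.3]\label{HZP}
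The chain $t_{1x}=t_x+B(t,t_1)$ has an $x$-integral and an $n$-integral, both free of explicit $n$, if and only if one of the following holds:\\
1) $B=p'(\theta)$, where $t_1-t=p(\theta)$ and $p$ is a quasi-polynomial;\\
2) $B=C_1(t_1^2-t^2)+C_2(t_1-t)$;\\
3) $B=\sqrt{C_3e^{2\kappa t_1}+C_4e^{\kappa(t_1+t)}+C_3e^{2\kappa t}}$;\\
4) $B=C_5(e^{\kappa t_1}-e^{\kappa t})+C_6(e^{-\kappa t_1}-e^{-\kappa t})$.\\
Here $\kappa\neq0$ and $C_i$ are constants.
\end{thm}

We use this theorem and the classical theorem of Lie (see \cite{Ol}, Chapter 2).

\begin{thm}\label{Lie}
A nonzero finite dimensional Lie algebra of vector fields on a line is, in a suitable coordinate, one of
$$\s_1=\langle\p_t\rangle,\qquad \s_2=\langle\p_t,t\p_t\rangle,\qquad \s_3=\langle\p_t,t\p_t,t^2\p_t\rangle\cong sl_2 .$$
Equivalently, let $E'$ be a subalgebra of codimension one in a finite dimensional Lie algebra $E$, and let $C$ be the largest ideal of $E$ inside $E'$. Then $E/C\cong\s_k$ for some $k$, and $E'/C$ consists of the fields vanishing at $t=0$.
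\end{thm}

In $sl_2$ the operator $(\ad\xi)^3$ is a multiple of $\ad\xi$. Hence, if $\p_t$ and $a(t)\p_t$ generate a finite dimensional algebra, then (cf.\ \cite{HZP09}, Lemma 2.3)
\begin{equation}\label{ode}
a'''=\mathrm{const}\cdot a' .
\end{equation}

The plan of the paper is the following. In Section 2 we attach to a Darboux integrable chain a Lie algebra $\g$ of dimension $m+r-1$, on which the shift acts by an automorphism. Section 3 deals with a flag of subalgebras of $\g$. In Section 4 this is applied to arbitrary $f$. The last Section 5 contains the main result, Theorem \ref{main}: the complete list of Darboux integrable chains (\ref{lin}), with $A$, $B$ and the orders of both integrals arbitrary. The list contains the chains
$$t_{1x}-e^{t_1}=\lambda(t_x-e^{t}),\qquad\qquad t_{1x}+t_x+t^2-tt_1+t_1^2+c=0,$$
where $\lambda$ is a primitive $M$-th root of unity. For them $\dim L_x$ equals $M+3$ and $9$ respectively, so the hypothesis mentioned above is false. Roots of unity were used in the same way for fully discrete equations by Garifullin and Yamilov \cite{GY}. To our knowledge the second chain has not appeared among Darboux integrable chains before.

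\section{Lie Algebra $\g$}

In Sections 2 and 3 the chain (\ref{chain}) is Darboux integrable. Put $q=(t,t_x,\dots,t^{(r-1)})$ and $q_n=D^nq$. Let $Q$ be the space with coordinates $q$, and $\mathcal M$ the space with coordinates $q$ and $t_j$, $j\neq0$. Since $q_1$ is a function of $(q,t_1)$ and $q$ is a function of $(q_1,t)$, the shift acts on $\mathcal M$. For each $n$ the variables $q_n$ and $t_j$, $j\neq n$, are also coordinates on $\mathcal M$.

For constants $c_1,c_2$ the minimality of $r$ gives
\begin{equation}\label{min}
h=h(q),\quad Dh=c_1h+c_2\qquad\Longrightarrow\qquad h=\mathrm{const}.
\end{equation}
Indeed, otherwise $c_1^{-n}(h-\mathrm{const})$ or $h-nc_2$ would be an $n$-integral of order less than $r$.

The first lemma is a variant of the canonical form of integrals from \cite{HZS}.

\begin{lem}\label{W}
There is a function $W(q,t^{(r)})$ with $W_{t^{(r)}}\neq0$ and $DW=\phi(W)$ for some nonconstant $\phi$. If $r\geq2$ or the chain is quasilinear, one can take
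\begin{equation}\label{Waff}
W=\alpha(q)\,t^{(r)}+\alpha_0(q),\qquad DW=\lambda W+\mu,\qquad f_{t_x}D\alpha=\lambda\alpha,
\end{equation}
where $\lambda\neq0$ and $\mu$ are constants, and $\mu=0$ if $\lambda\neq1$.
\end{lem}

\pf Take an $n$-integral $I$ of order $r$ and fix the value of $x$ in it. Every $n$-integral $J$ of order at most $r$, free of $x$, is a function of $I$. Indeed, write $J=\Phi(n,q,I)$. Then $\Phi(n+1,q_1,c)=\Phi(n,q,c)$ for each constant $c$, so $\Phi$ depends neither on $q$ nor on $n$. The chain does not contain $n$, so this applies to $J(n,\cdot)=I(n+1,\cdot)$ and gives $I(n+1,\cdot)=G(I(n,\cdot))$. The function $W=I(0,\cdot)$ satisfies $W=G(DW)$, which is the first claim.

Under the additional assumption $Dt^{(r)}$ is linear in $t^{(r)}$ with coefficient $f_{t_x}$. Let a prime denote $\p/\p t^{(r)}$. Then $f_{t_x}DI'=I'$ and $f_{t_x}^2DI''=I''$, so $I''/I'^2=\Phi(I)$. Replacing $I$ by $H(I)$, where $\ddot H+\Phi\dot H=0$, we get $I''=0$. Now $G$ is linear, which gives the first two formulas of (\ref{Waff}). The third one is the coefficient of $t^{(r)}$ in the second. If $\lambda\neq1$, we remove $\mu$ by adding a constant to $W$. $\Box$

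\medskip
For a function $h$ on $\mathcal M$ express $t^{(r)}$ in $D_xh$ through $q$ and $W$. This defines a family of vector fields $T_w$ on $\mathcal M$ by
$$D_xh=(T_wh)\big|_{w=W}.$$
Let $\hg$ be the Lie algebra \emph{over $\mathbb C$} generated by all $T_w$, and let $\g$ be its ideal generated by the differences $T_w-T_{w'}$. Put $\sigma(\xi)=D^{-1}\xi D$. The identity $D_xD=DD_x$ means that $\sigma(T_w)=T_{\phi(w)}$. So $\sigma$ is an automorphism of $\hg$ and of $\g$. Elements of $\hg$ map functions of $q$ to functions of $q$, and hence functions of $q_n$ to functions of $q_n$.

\begin{lem}\label{dim}
We have $\dim\g=m+r-1$. A basis of $\g$ is linearly independent over functions, and $\g$ is transitive on the space of the variables $q,t_1,\dots,t_{m-1}$.
\end{lem}

\pf Let $F$ be an $x$-integral of order $m$. All fields $\p_x+T_w$ kill all $D^jF$, hence so does $\g$. Suppose that a combination of elements of $\g$ with functional coefficients kills the variables
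$$V_n=(q_n,t_{n+1},\dots,t_{n+m-1}).$$
Since $F_tF_{t_m}\neq0$, it kills all $t_j$ and is zero. So a maximal set $\xi_1,\dots,\xi_N\in\g$ independent over functions has $N\leq m+r-1$, and it remains independent on each $V_n$.

Write an arbitrary $\xi\in\g$ as $\sum c_i\xi_i$. Functions of $V_n$ are the same as functions of $q_n,\dots,q_{n+m-1}$, and $\hg$ preserves this class. Hence $c_i$ is a function of $V_n$ for every $n$. Functions of $V_{n-m+1}$ are functions of $q_n,t_{n-1},\dots,t_{n-m+1}$. Comparing the two descriptions we get $c_i=J(n,q_n)$ for every $n$. Then $J(n+1,q_1)=J(n,q)$, and $c_i$ is constant by the minimality of $r$. Thus $\dim\g=N$.

If $N<m+r-1$, the involutive system formed by $\g$ and the fields $\p_x+T_w$ has a nonconstant invariant $G(x,V_0)$, and $D_xG=0$. This equation shows that $G$ contains no derivatives, since a highest one $t^{(k)}$ would give the single term $G_{t^{(k)}}t^{(k+1)}$ with $t^{(k+1)}$. We get an $x$-integral of order less than $m$, which is impossible. $\Box$

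\medskip
Until the end of Section 3 we assume (\ref{Waff}). Then
\begin{equation}\label{sigma}
T_w=T+wS,\qquad \sigma(S)=\lambda S,\qquad\sigma(T)=T+\mu S ,
\end{equation}
and $\g$ is generated by the fields
$$S_0=S,\qquad S_{j+1}=[S_j,T].$$
For $i<r-1$ we have $St_n^{(i)}=0$ and $Tt_n^{(i)}=t_n^{(i+1)}$, while $St^{(r-1)}=1/\alpha$. Induction on $j$ gives
\begin{equation}\label{tri}
S_jt_n^{(i)}=0\quad(i+j<r-1),\qquad S_jt_n^{(i)}=\frac{\lambda^n}{D^n\alpha}\quad(i+j=r-1).
\end{equation}

\begin{rem}\label{nil}
Let a nilpotent algebra $\n$ be transitive on $Q$, with isotropy subalgebra $\n_q$. A proper subalgebra of $\n$ cannot map onto $\n/[\n,\n]$, so there are nonzero linear forms $\ell$ on $\n$ vanishing on $\n_q+[\n,\n]$. Each of them integrates to an additive character of the local group, trivial on the isotropy subgroup. This gives a function $y(q)$ with $\xi y=\ell(\xi)$ for all $\xi\in\n$.
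\end{rem}

\begin{lem}\label{root}
If $m\geq2$, then $\lambda$ is a root of unity.
\end{lem}

\pf Assume the contrary. Then $\mu=0$, and $\sigma$ multiplies a commutator of $k$ fields $S_j$ by $\lambda^k$. These numbers are distinct and $\dim\g<\infty$, so $\g$ is nilpotent. Take a nonconstant $y$ from Remark \ref{nil}. For $\xi\in\g$ we have $\xi(Dy)=\ell(\sigma\xi)=\lambda\ell(\xi)$. So $Dy-\lambda y$ is an invariant of $\g$ depending on $q,t_1$. By Lemma \ref{dim} it is constant, contrary to (\ref{min}). $\Box$

\section{Subalgebras $E_j$}

Denote by $E_j$ the linear span of $S_0,\dots,S_{j-1}$ over $\mathbb C$. By (\ref{tri}), $\dim E_j=j$ for $j\leq r$. For a quasilinear chain let $v(t,t_1)$ be a nonconstant solution of $v_t+Av_{t_1}=0$, so that the chain reads $v_x=Bv_{t_1}$.

\begin{lem}\label{flag}
The space $E_j$ is a subalgebra for $j\leq r-1$. If the chain is quasilinear, then $E_r$ is a subalgebra as well, and it kills $v$.
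\end{lem}

\pf By (\ref{tri}), for $j\leq r-1$ the space $E_j$ spans over functions the same distribution as $\p/\p t^{(r-j)},\dots,\p/\p t^{(r-1)}$. In the quasilinear case (\ref{tri}) and $A\,D\alpha=\lambda\alpha$ show that $E_r$ kills all $D^nv$. The fields with this property form a distribution of rank $r$, so $E_r$ spans it. All these distributions are involutive. By Lemma \ref{dim} the coefficients in the expansions of the commutators are constant. $\Box$

\medskip
Let $\rho\geq1$ be either $r-1$ or, for a quasilinear chain, $r$. Put $E=E_\rho$, $E'=E_{\rho-1}$, and let $C$ be as in Theorem \ref{Lie}. From the definition of $S_j$,
\begin{equation}\label{move}
[E',T]\subset E,\quad\mbox{and no nonzero subspace of $E'$ is invariant under $\ad T$.}
\end{equation}
We examine the three possibilities for $E/C$.

\begin{lem}\label{one}
If $E/C\cong\s_1$, then $\alpha$ depends only on $t,\dots,t^{(r-\rho)}$.
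\end{lem}

\pf Here $E'$ is an ideal of $E$, and it kills $t^{(r-\rho)}$. So for $\xi\in E'$ we get $0=[\xi,S_{\rho-1}]\,t^{(r-\rho)}=\xi(1/\alpha)$. $\Box$

\begin{lem}\label{three}
If $E/C\cong\s_3$, then $\g=E\cong sl_2$ and $m=1$.
\end{lem}

\pf The vectors of the $E$-module $\hg/E$ killed by $C$ form a finite dimensional $sl_2$-module. By (\ref{move}) the class of $T$ lies in it and is killed by the Borel subalgebra $E'/C$. Hence it is killed by all of $sl_2$. This means $[E,T]\subset E$, so $\g=E$, and $m=1$ by Lemma \ref{dim}. The algebra $E$ has finitely many ideals with simple quotient. The automorphisms $\exp(\varepsilon\ad T)$ permute them and so preserve each one. By (\ref{move}), $C=0$. $\Box$

\begin{lem}\label{two}
If $E/C\cong\s_2$, then after a rescaling of $W$ we have
\begin{equation}\label{grad}
[S,S_1]=S_1,\qquad [S,T-S_1]=0,\qquad \sigma=\mathrm{id}.
\end{equation}
\end{lem}

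\pf Let $\chi(\xi)$ be the eigenvalue of $\xi\in E$ on the derived algebra of $E/C$. Then $\chi$ vanishes on $[E,E]$, and for $\xi\in E'$ it is the eigenvalue of $\ad\xi$ on $E/E'$. We first prove that
\begin{equation}\label{chi}
\chi([E',T])=0 .
\end{equation}
Choose $h\in E'$ with $\chi(h)=1$, and decompose $\hg$ into generalized eigenspaces of $\ad h$. The subspaces $E=\bigoplus E^\nu$ and $E'$ are invariant, and $E^0\subset E'$. Since $[h,T]\in E$, the component $T^0$ of $T$ with eigenvalue zero is congruent to $T$ modulo $E$. So we may replace $T$ by $T^0$ in (\ref{chi}).

For $\nu\neq0$ we have $[E'\cap E^\nu,T^0]\subset E^\nu\subset[E,E]$, where $\chi$ vanishes. Further, $[E^0,T^0]\subset E^0$. Hence the automorphisms $\exp(\varepsilon\ad T^0)$ permute the finitely many characters of the subalgebra $E^0$ which occur as composition factors of the $E^0$-module $\hg$, and so fix each of them. One of these characters is $\chi$. Therefore $\chi([E^0,T^0])=0$, and (\ref{chi}) is proved.

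By (\ref{chi}), $\chi(S_j)=0$ for $1\leq j\leq\rho-1$. So $\chi(S)\neq0$, and we rescale $W$ to have $\chi(S)=1$. Note that $S\in E'$, as $\rho\geq2$. The identity
$$[S,S_{j+1}]=[[S,S_j],T]+[S_j,S_1]$$
shows that $\ad S$ has the same eigenvalue on all quotients $E_{j+1}/E_j$, $1\leq j\leq\rho-1$. Thus $[S,S_1]=S_1+cS$ and $[T-S_1,S]=cS$. If $c\neq0$, the second relation makes $\ad S$ nilpotent, which contradicts the first. So $c=0$.

Applying $\sigma$ to $[S,S_1]=S_1$ gives $\lambda=1$. The algebra $\hg$ is generated by $S$, $T-S_1$ and $S_1$, so the eigenvalues of $\ad S$ are nonnegative integers and $\operatorname{tr}\ad S>0$. Now $\operatorname{tr}\ad\sigma(T)=\operatorname{tr}\ad T$ gives $\mu=0$. $\Box$

\begin{lem}\label{twob}
If $E/C\cong\s_2$, then the chain has an $x$-integral of the form $F(t,t_1)$.
\end{lem}

\pf By (\ref{grad}) all elements of $\hg$ commute with $D$, and $\ad S$ defines a grading of $\hg$ with generators in degrees $0$ and $1$. The part $\n=\bigoplus_{k\geq1}\n_k$ of positive degree is a nilpotent ideal generated by $\n_1$. Also $\g=\mathbb CS\oplus\n$ and $[\g,T]\subset\n$.

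Suppose first that $\n$ is not transitive on $Q$. Since $\g$ is transitive, there is a function $y(q)$ with $\n y=0$ and $Sy=1$. The function $Ty$ is killed by $\g$ and so is constant. Then $F=Dy-y$ satisfies $D_xF=0$, and it is not constant by (\ref{min}). As in Lemma \ref{dim}, it contains no derivatives. This is the required integral.

It remains to show that $\n$ cannot be transitive on $Q$. If it is, then $\dim\g\geq r+1$ and $m\geq2$. Take $\ell\neq0$ and $y$ from Remark \ref{nil}. For $\xi\in\n_k$ we have $\xi(Sy+y)=(1-k)\ell(\xi)=0$. So $Sy+y$ is constant, and we may assume $Sy=-y$. The function $z=Dy-y$ of $q,t_1$ is nonzero by (\ref{min}), and
$$\n z=0,\qquad Sz=-z .$$
Hence $Dz/z$ is an invariant of $\g$ depending on $q,t_1,t_2$. If it were constant, then $Dz$ would not contain $t_2$, so $z$ would be a function of $q$. By (\ref{min}) it would be constant, contrary to $Sz=-z$. Lemma \ref{dim} therefore gives $m=2$.

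Now $\dim\n=r\geq2$ and $\n_q=0$. A nilpotent algebra of dimension at least two has $\dim\n/[\n,\n]\geq2$. So there is a second form $\tilde\ell$, independent of $\ell$, with corresponding functions $\tilde y$, $\tilde z$. The invariant $\tilde z/z$ depends only on $q,t_1$, so it equals a constant $c$. Then $\tilde y-cy$ is nonconstant and is fixed by $D$, contrary to (\ref{min}). $\Box$

\begin{cor}\label{alpha}
Let $m\geq2$. If $r\geq2$, then $\alpha=\alpha(t,t_x)$. If the chain is quasilinear, then $\alpha=\alpha(t)$.
\end{cor}

\pf Lemmas \ref{three} and \ref{twob} leave only the case of Lemma \ref{one}. Take $\rho=r-1$ and $\rho=r$ respectively. $\Box$

\begin{rem}\label{const}
If the chain is quasilinear and $\alpha=\alpha(t)$, take $\int\alpha\,dt$ as the new unknown. Then $\alpha=1$, and $A=\lambda$ by (\ref{Waff}).
\end{rem}

\section{Equations of the general form}

A chain with $m=1$ is quasilinear, since $F_x+F_tt_x+F_{t_1}f=0$. Such chains are listed in the next section. The following theorem covers all the others. In it $\phi^n$ denotes the $n$-th iterate of $\phi$.

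\begin{thm}\label{general}
(a) A chain (\ref{chain}) with an $n$-integral of order one is Darboux integrable if and only if, after a change $t\to\tau(t)$, it has the parametric form
$$t_x=R(t,w),\quad t_{1x}=R(t_1,\phi(w)),\qquad R=a_0(w)+a_1(w)t+a_2(w)t^2,$$
where for some $M\geq1$ one of two conditions holds:

(i) a M\"obius map independent of $w$ takes $R(t,w)\p_t$ to $R(t,\phi^M(w))\p_t$;

(ii) $a_2=0$, $a_1\circ\phi^M=a_1$, and the functions $a_0\circ\phi^n$, $n\geq0$, span a space of finite dimension.

\noindent (b) Every Darboux integrable chain (\ref{chain}) with $m\geq2$ and $r\geq2$ can be written as
\begin{equation}\label{normal}
P(t_1,t_{1x})=\lambda P(t,t_x)+H(t,t_1),
\end{equation}
where $\lambda$ is a root of unity and the function inverse to $P$ is a finite sum $t_x=\sum_j b_j(t)P^{k_j}e^{\kappa_jP}$ with integers $k_j\geq0$ and constants $\kappa_j$.
\end{thm}

\pf (a) Solve $W=w$ as $t_x=R(t,w)$. Then
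$$T_w=\sum_nR(t_n,\phi^n(w))\frac{\p}{\p t_n}.$$
Let the chain be Darboux integrable. Taking the $n$-th summand defines a homomorphism $\pi_n$ of $\hg$ onto the algebra generated by the fields $R(t,w)\p_t$. By Lemma \ref{dim} and Theorem \ref{Lie} we may assume that this algebra is $\s_k$.

If $k=3$, there are only finitely many possible kernels of $\pi_n$. So $\ker\pi_n=\ker\pi_{n+M}$ for some $n$ and $M\geq1$. Then $\pi_{n+M}$ and $\pi_n$ differ by an automorphism of $sl_2$, which is (i).

Let $k\leq2$. The fields $T_w$ span a space of finite dimension, hence so do the functions $a_0\circ\phi^n$. For $k=1$ we have $a_1=0$. For $k=2$ each character $T_w\mapsto-a_1(\phi^n(w))$ occurs in the adjoint module of $\hg$, so two of them coincide. In both cases (ii) holds.

Conversely, restrict the fields $T_w$ to the variables $t_n$, $n\geq0$. In case (i) an element of the algebra they generate is determined by its first $M$ summands. In case (ii) this algebra lies in the span of the fields $\sum c_nt_n\p/\p t_n$ and $\sum c_na_0(\phi^n(w))\p/\p t_n$ with $M$-periodic sequences $c_n$. In both cases it has a finite dimension $N$. So it has a nonconstant invariant $F(t,\dots,t_N)$, and $D_xF=0$.

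(b) By Corollary \ref{alpha} we can define $P(t,t_x)$ by $P_{t_x}=\alpha$. The relation $f_{t_x}D\alpha=\lambda\alpha$ says that $DP-\lambda P$ is free of $t_x$. This is (\ref{normal}), and $\lambda$ is a root of unity by Lemma \ref{root}. Write $t_x=\Theta(t,P)$. By (\ref{tri}), $S_{r-2}t=0$ and $S_{r-2}P=1$, so
$$\big((\ad S_{r-2})^jT\big)\,t=\p_P^j\Theta,\qquad j\geq0 .$$
Hence $L(\p_P)\Theta=0$, where $L$ is the characteristic polynomial of $\ad S_{r-2}$ on $\hg$. $\Box$

\medskip
The conditions in (b) are necessary only. We do not decide which chains (\ref{normal}) nonlinear in $t_x$ are integrable.

\section{Quasilinear equations with characteristic algebras of arbitrary dimensions}

\begin{thm}\label{main}
The chain $t_{1x}=A(t,t_1)t_x+B(t,t_1)$, $A\neq0$, is Darboux integrable if and only if a change $t\to\tau(t)$ brings it to one of the following forms. In the first three the function $v(t,t_1)$ is defined implicitly.
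\begin{enumerate}
\item[\rm I.] $v_x=0$, where $t_1=g_v(t)$ and $g_v$ is any nonconstant one-parameter family of M\"obius maps.
\item[\rm II.] $v_x=1$, where $t_1=g_v(t)$ and $g_v=h_v\circ g_0\circ h_{-v}$. Here $h_v$ is a one-parameter group of M\"obius maps, and $g_0$ is a M\"obius map not commuting with it.
\item[\rm III.] $v_x=1$, where $t_1=\lambda t+p(v)$, $\lambda\neq0$, and $p$ is a nonconstant quasi-polynomial.
\item[\rm IV.] $t_{1x}-a(t_1)=\lambda\,(t_x-a(t))$, where $\lambda$ is a root of unity and either $a=c_0+c_1t+c_2t^2$ or $a=c_0+c_1e^t+c_2e^{-t}$.
\item[\rm V.] $t_{1x}=t_x+\sqrt{c_1e^{2t}+c_2e^{t+t_1}+c_1e^{2t_1}}$.
\item[\rm VI.] $t_{1x}+t_x+t^2-tt_1+t_1^2+c=0$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas. The first one concerns a first order integral, the subject of \cite{St12}. We derive the autonomous forms directly.

\begin{lem}\label{mone}
A Darboux integrable chain with $m=1$ reduces to I, II or III.
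\end{lem}

\pf Here $\g=E_r$ is simply transitive on $Q$. We use Section 3 with $\rho=r$.

Let $E/C\cong\s_1$. By Lemma \ref{one} and Remark \ref{const} we may assume $\alpha=1$ and $A=\lambda$. By (\ref{tri}), $\xi t$ is constant for all $\xi\in\g$. The formula $\xi T=T\xi+[\xi,T]$ shows by induction that all $\xi(T^it)$ are constant. So $\g$ acts on $Q$ by translations, and $T^rt=-\alpha_0$ is linear in $q$. Thus $W=L(D_x)t+\mathrm{const}$, where $L$ has constant coefficients. For $u=t_1-\lambda t$ the relation $DW=\lambda W+\mu$ becomes $L(D_x)u=\mathrm{const}$.

The algebra $\g$ kills $u$, and hence kills $B=u_x=Tu$. So $B=B(u)$. If $B=0$, we have I. Otherwise put $u=p(v)$, where $p'=B(p)$. Then $v_x=1$ and $L(d/dv)p=\mathrm{const}$, which is III.

Let $E/C\cong\s_k$ with $k=2$ or $3$. Identify $Q$ with the local group of $\g$, on which $\g$ acts by left translations. The level sets of $t$ are the orbits of $E'$. The algebra $\g^\circ$ of all fields on $Q$ commuting with $\g$ generates the right translations. So it projects to the $t$-line, and we choose the coordinate $t$ in which the projection is $\s_k$.

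For a fixed value of $v$, the variable $t_1$ becomes a function $g_v(t)$, and $q_1$ becomes a function of $q$. Since $\g$ kills $v$, this map $q\mapsto q_1$ takes each $\xi\in\g$ to $\sigma(\xi)$. Hence it preserves $\g^\circ$. So $g_v$ preserves $\s_k$ and is a M\"obius map. If $k=2$, then $B=0$ by Lemma \ref{twob}, and we have I.

If $k=3$, then $\g\cong sl_2$ by Lemma \ref{three}. Its derivations are inner, so $T=\xi+Z$, where $\xi\in\g$ and $Z$ commutes with $\g$. By (\ref{sigma}), $\sigma(Z)-Z$ lies in the center of $\g$ and so is zero. Therefore $Zt=a(t)$ and $Zt_1=a(t_1)$ with $a\p_t\in\s_3$. The function $v_x=Zv$ is killed by $\g$, so it depends only on $v$. If it is zero, we have I. Otherwise choose $v$ so that $Zv=1$. Then the flow $h_\varepsilon$ of $a\p_t$ satisfies $h_\varepsilon\circ g_v=g_{v+\varepsilon}\circ h_\varepsilon$, which is II. $\Box$

\begin{lem}\label{exc}
Let a quasilinear chain be Darboux integrable with $m\geq2$, $r\geq2$, $\alpha=1$ and $A=\lambda\neq1$. Then it reduces to VI.
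\end{lem}

\pf Put $\Delta=D-1$ and $v=t_1-\lambda t$. Since $\mu=0$, we have $\sigma(S_j)=\lambda S_j$ for all $j$. We say that a function has order at most $k$ if it contains no $t^{(j)}$ with $j>k$. For $h=h(q)$ and $k\geq0$,
\begin{equation}\label{order}
\mbox{if $\Delta h$ has order at most $k$, then so has $h$.}
\end{equation}
Indeed, let $t^{(j)}$, $j>k$, be the highest derivative in $h$. Then $\lambda D(h_{t^{(j)}})=h_{t^{(j)}}$. By (\ref{min}) the function $h_{t^{(j)}}$ is constant, and it is zero because $\lambda\neq1$.

\emph{Step 1: the form of $B$.} Apply $S_{r-1}$ to the identity $Dt_x=\lambda t_x+B$. With $s=S_{r-1}t_x$ we get $\lambda\Delta s=B_t+\lambda B_{t_1}$. By (\ref{order}), $s=s(t)$. Hence for any function $a(t)$ with $a'=s-c_0$, where $c_0$ is a constant,
\begin{equation}\label{B}
B=a(t_1)-\lambda a(t)+\beta(v),\qquad DP-\lambda P=\beta(v),\qquad P:=t_x-a(t).
\end{equation}
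Here $a''\neq0$, since otherwise $v_x$ is a function of $v$ and $m=1$. Also $\beta''\neq0$, since otherwise $h=P-\beta't$ contradicts (\ref{min}).

The fields $S_{r-1}$ and $S_r$ act on functions of $t$ as $\p_t$ and $s\p_t$. So $s$ satisfies (\ref{ode}). The linear part of $a$ is at our disposal. Hence after an affine change of $t$ we may assume that
\begin{equation}\label{cases}
a=c_1e^{2t}+c_2e^{-2t},\qquad\mbox{or}\qquad a=t^3,\qquad\mbox{or}\qquad a=t^2 .
\end{equation}

\emph{Step 2: $\lambda=-1$.} If $\sigma(\xi)=\lambda\xi$, then (\ref{B}) gives
\begin{equation}\label{xi}
\Delta(\xi P)=\beta'(v)\,\Delta(\xi t).
\end{equation}
Take $\xi=\eta:=S_r-c_0S_{r-1}$, so that $\eta t=a'$. By (\ref{order}) the function $y=\eta P$ depends only on $t$, and
\begin{equation}\label{first}
\beta'(v)\,\Delta a'=\Delta y .
\end{equation}
Applying $\p_t\p_{t_1}$ we find
$$\frac{a''(t)+\lambda a''(t_1)}{a'(t_1)-a'(t)}=-\lambda\,\frac{\beta'''(v)}{\beta''(v)}.$$
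By (\ref{cases}) the left side is meromorphic on $\mathbb C^2$. It is constant along the lines $v=\mathrm{const}$, so its poles fill such lines. If $\lambda\neq-1$, it has a pole along $t_1=t$, which is not such a line. Hence $\lambda=-1$, $v=t+t_1$ and $DP=\beta-P$.

\emph{Step 3: one more condition.} Take $\xi=[\eta,T]$. Then
$$\xi t=\eta(P+a)-Ta'=z-a''P,\qquad z:=y+a'^2-aa''.$$
For $h=\xi P$ equation (\ref{xi}) reads
\begin{equation}\label{h}
\Delta h=\beta'\big\{\Delta z-a''(t_1)\beta+(a''(t)+a''(t_1))P\big\}.
\end{equation}
By (\ref{order}), $h=h(t,P)$. Two differentiations in $P$ give $\Delta(h_{PP})=0$. By (\ref{min}), $h=h_2P^2+h_1(t)P+h_0(t)$ with constant $h_2$. Differentiation of (\ref{first}) gives
$$y'(t)+y'(t_1)=\beta'\,(a''(t)+a''(t_1)),\qquad y'(t_1)=\beta''\Delta a'+\beta'a''(t_1).$$
The coefficient of $P$ in (\ref{h}) is now
$$-2h_2\beta-h_1(t)-h_1(t_1)=y'(t)+y'(t_1).$$
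Since $\beta''\neq0$, it follows that $h_2=0$ and $h_1=-y'$. The terms of (\ref{h}) free of $P$ then give $\Delta h_0=\beta'\Delta z+\beta\beta''\Delta a'$. By (\ref{first}) this is
\begin{equation}\label{second}
(\beta\beta')'\,\Delta a'+\beta'\,\Delta(a'^2-aa'')=\Delta h_0 .
\end{equation}

\emph{Step 4: the three cases (\ref{cases}).} Put $d=t_1-t$. The left sides of (\ref{first}) and (\ref{second}) must be killed by $\p_t\p_{t_1}=\p_v^2-\p_d^2$.

Let $a=c_1e^{2t}+c_2e^{-2t}$. Then $a'^2-aa''$ is constant and $\Delta a'=\varphi(v)\sinh d$, where $\varphi=4(c_1e^v+c_2e^{-v})$. So the functions $\varphi$, $\psi=\beta'\varphi$ and $(\beta\beta')'\varphi$ all solve $u''=u$. The first two are independent, and $\beta''=c_3/\varphi^2$, where $c_3\neq0$ is their Wronskian. The third one is their combination, that is,
\begin{equation}\label{bb}
(\beta\beta')'=c_4\beta'+c_5 .
\end{equation}
Multiplying by $\varphi^2$ we get $c_3\beta=c_4\varphi\psi+c_5\varphi^2-\psi^2$. Hence $\beta=\gamma_1e^{2v}+\gamma_0+\gamma_2e^{-2v}$. The terms $e^{\pm4v}$ in (\ref{bb}) give $\gamma_1=\gamma_2=0$, contrary to $\beta''\neq0$.

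Let $a=t^3$. Then $\Delta a'=3vd$, and (\ref{first}) gives $(v\beta')''=0$. So $\beta=\gamma\log v+\gamma_1v+\gamma_0$ with $\gamma\neq0$. Up to a rational function, the left side of (\ref{second}) equals $-3\gamma^2d\,v^{-1}\log v$. Its image under $\p_v^2-\p_d^2$ equals $-6\gamma^2d\,v^{-3}\log v$ up to a rational function, and so is not zero. This case is impossible too.

Let $a=t^2$. Then $\Delta a'=2d$, and (\ref{first}) gives $\beta=\gamma v^2+\gamma_1v+\gamma_0$ with $\gamma\neq0$. The left side of (\ref{second}) equals $2d\,\{(\beta\beta')'+v\beta'\}$. The expression in braces must be linear in $v$, so $6\gamma^2+2\gamma=0$ and $\gamma=-1/3$. Thus
$$t_{1x}+t_x=\tfrac23\,(t^2-tt_1+t_1^2)+\gamma_1(t+t_1)+\gamma_0 .$$
A translation of $t$ removes $\gamma_1$, and a scaling gives VI. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} \emph{Necessity.} The case $m=1$ is Lemma \ref{mone}. Let $m\geq2$. By Corollary \ref{alpha}, Remark \ref{const} and Lemma \ref{root} we may assume that $\alpha=1$ and that $A=\lambda$ is a root of unity.

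If $\lambda=1$, then $D_xW$ is an $n$-integral free of $n$, and Theorem \ref{HZP} applies. Its case 1) has $m=1$. After a scaling of $t$ the other cases give IV or V.

If $\lambda\neq1$ and $r=1$, then $W=t_x-a(t)$ and the chain is $DW=\lambda W$. The fields $S$ and $T$ act on functions of $t$ as $\p_t$ and $a\p_t$. So (\ref{ode}) holds, and a scaling gives IV. If $\lambda\neq1$ and $r\geq2$, Lemma \ref{exc} gives VI.

\emph{Sufficiency.} We exhibit the integrals.

I. Take $F=v$, and for $I$ take the Schwarzian derivative $t_{xxx}/t_x-\frac32(t_{xx}/t_x)^2$.

II. Take $F=v-x$. The function $u=h_{-x}(t)$ satisfies $u_1=g_F(u)$, so its Schwarzian derivative is an $n$-integral.

III. Take $F=v-x$. If $L(d/dv)p=0$, then $L(D_x)t_1=\lambda L(D_x)t$. So $I=D_x\log(L(D_x)t)$.

IV. Let $\lambda^M=1$. Take $I=(t_x-a(t))^M$. Put $u=t$ or $u=e^t$, according to the form of $a$. Then $u,u_M,u_{2M},u_{3M}$ solve one and the same Riccati equation, so their cross-ratio is an $x$-integral.

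V. This is case 3) of Theorem \ref{HZP}.

VI. Put
$$W=t_{xx}+3tt_x+t^3+ct,\qquad \Phi_{jk}=t_{jx}+t_{kx}+t_j^2-t_jt_k+t_k^2+c .$$
Expanding the left side one checks that
$$(D_x+t_j+t_k)\,\Phi_{jk}=D^jW+D^kW .$$
The chain says that $\Phi_{i,i+1}=0$. Hence $DW=-W$, and $I=W^2$ is an $n$-integral. For odd $k-j>0$ we obtain $D_x\Phi_{jk}=-(t_j+t_k)\Phi_{jk}$. Subtracting from $\Phi_{jk}$ the alternating sum of the $\Phi_{i,i+1}$, $j\leq i<k$, we also find
$$\Phi_{jk}=\sum_{i=j}^{k-1}(-1)^{i-j}\,t_it_{i+1}-t_jt_k .$$
Therefore
\begin{equation}\label{F7}
F=\frac{\Phi_{05}\,\Phi_{27}}{\Phi_{07}\,\Phi_{25}}
\end{equation}
depends only on $t,\dots,t_7$ and satisfies $D_xF=0$. It is not constant: at $t_2=t_4$ the factor $\Phi_{25}=(t_2-t_4)(t_3-t_5)$ vanishes, while the numerator equals $(t-t_2)(t_1-t_5)(t_2-t_6)(t_5-t_7)$. $\Box$

\medskip
None of these integrals contains $n$ explicitly. So the list is the same whether or not such dependence is allowed in the definition.

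\begin{cor}
Every integer $N\geq3$ is the dimension of $L_x$ for some Darboux integrable chain (\ref{lin}). For the chain VI, $\dim L_x=9$.
\end{cor}

\pf The chains I--III give $N=3$. Take IV with $a=e^t$ and a primitive $M$-th root of unity $\lambda$, $M\geq1$. Put $U_k=\sum_n\lambda^{kn}e^{t_n}\p/\p t_n$. Then
$$S=\sum_n\lambda^n\frac{\p}{\p t_n},\qquad T=U_0=U_M,\qquad [S,U_k]=U_{k+1},\qquad[U_j,U_k]=0 .$$
So $S,U_1,\dots,U_M$ is a basis of $\g$. Since $r=1$, Lemma \ref{dim} and (\ref{dimLx}) give $\dim L_x=M+3$.

For VI we have $r=2$. Indeed, if $r=1$, then (\ref{Waff}) makes $\alpha$ constant and $B_{tt_1}=0$. The substitution $t=\psi_x/\psi$ turns $W=w$ into $\psi_{xxx}+c\psi_x=w\psi$. So $Q$ is a chart of the projective plane $(\psi:\psi_x:\psi_{xx})$. In terms of matrix units, $T$ and $S$ are induced on it by $\mathsf T=e_{12}+e_{23}-ce_{32}$ and $e_{31}$. We have
$$[\mathsf T,e_{31}]=e_{21}-e_{32},\qquad[\mathsf T,e_{21}-e_{32}]=\mathrm{diag}(1,-2,1)-ce_{31}.$$
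Commutators with $\mathrm{diag}(1,-2,1)$ then produce $e_{21}$, $e_{32}$, $e_{12}$ and $e_{23}$. So $\hg$ maps onto the simple algebra $sl_3$, and so does its ideal $\g$. Thus $m=\dim\g-1\geq7$, and (\ref{F7}) shows that $m=7$. $\Box$

\begin{rem}
Theorems \ref{general} and \ref{main} also settle the class of chains $\varphi(t_1,t_{1x})=\psi(t,t_x)$. If $\varphi(t,t_x)$ and $\psi(t,t_x)$ are functionally dependent, there is an $n$-integral of order one, and Theorem \ref{general}(a) applies. Otherwise use the known invertible substitution $u=\varphi(t,t_x)$, $u_1=\psi(t,t_x)$, see \cite{St10}. It gives $t=G(u,u_1)$ and $t_x=H(u,u_1)$, and so leads to the quasilinear chain $D_xG=H$. This change of dynamical variables commutes with $D$ and $D_x$. Hence the original chain is Darboux integrable exactly when the new one is in the list I--VI.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ShY} A. B. Shabat, R. I. Yamilov, Exponential systems of type I and Cartan matrices, Preprint, Ufa, 1981 (in Russian).

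\bibitem{Ve} E. Vessiot, Sur les \'equations aux d\'eriv\'ees partielles du second ordre, $F(x,y,z,p,q,r,s,t)=0$, int\'egrables par la m\'ethode de Darboux, J. Math. Pures Appl. 18 (1939), 1--61.

\bibitem{AFV} I. M. Anderson, M. E. Fels, P. J. Vassiliou, Superposition formulas for exterior differential systems, Adv. Math. 221 (2009), 1910--1963.

\bibitem{HP} I. Habibullin, A. Pekcan, Characteristic Lie algebra and classification of semi-discrete models, Theoret. and Math. Phys. 151 (2007), 781--790.

\bibitem{HPZ} I. Habibullin, A. Pekcan, N. Zheltukhina, On some algebraic properties of semi-discrete hyperbolic type equations, arXiv:nlin/0703065.

\bibitem{St12} S. Ya. Startsev, Darboux integrable differential-difference equations admitting a first-order integral, Ufimsk. Mat. Zh. 4 (2012), no. 3, 161--176.

\bibitem{ZZ4} K. Zheltukhin, N. Zheltukhina, On existence of an $x$-integral for a semi-discrete chain of hyperbolic type, arXiv:1604.00220.

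\bibitem{ZZ5} K. Zheltukhin, N. Zheltukhina, Semi-discrete hyperbolic equations admitting five dimensional characteristic $x$-ring, arXiv:1604.00221.

\bibitem{HZP08} I. Habibullin, N. Zheltukhina, A. Pekcan, On the classification of Darboux integrable chains, J. Math. Phys. 49 (2008), 102702; arXiv:0806.3144.

\bibitem{HZP09} I. Habibullin, N. Zheltukhina, A. Pekcan, Complete list of Darboux integrable chains of the form $t_{1x}=t_x+d(t,t_1)$, J. Math. Phys. 50 (2009), 102710; arXiv:0907.3785.

\bibitem{Ol} P. J. Olver, Equivalence, Invariants, and Symmetry, Cambridge University Press, 1995.

\bibitem{GY} R. N. Garifullin, R. I. Yamilov, On a series of Darboux integrable discrete equations on the square lattice, arXiv:1906.04503.

\bibitem{HZS} I. Habibullin, N. Zheltukhina, A. Sakieva, On Darboux-integrable semi-discrete chains, J. Phys. A 43 (2010), 434017.

\bibitem{St10} S. Ya. Startsev, On non-point invertible transformations of difference and differential-difference equations, SIGMA 6 (2010), 092.

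\end{thebibliography}

\end{document}
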